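\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\Gb}{\bar{\mathcal{G}}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vmn}{\vec{m}^{(n)}}
\newcommand{\vun}{\vec{u}^{(n)}}
\newcommand{\mn}{m^{(n)}}
\newcommand{\un}{u^{(n)}}
\newcommand{\Typ}{\mathcal{G}^{(n)}_{\vmn,\vun}}
\newcommand{\along}{|_{(\vmn,\vun)}}
\newcommand{\dlp}{d_{\mathrm{LP}}}
\newcommand{\nat}{\mathsf{nats}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\title{A Short Proof of Universal Lossless Compression\\ for Graphical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
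A marked graph carries symbols from finite alphabets on its vertices and edges. Delgosha and Anantharam proved that a single lossless code compresses sequences of marked graphs down to the marked Bordenave--Caputo entropy of their local weak limit, without knowing that limit. We give a short proof of this theorem in its full generality. Our code records the edge counts of the input and the frequencies of the first $\sqrt n$ neighborhoods in a fixed list, followed by the index of the input among the graphs with the same record. Vertices of large degree get no special treatment from the code. The analysis is one double counting argument, and it uses nothing about the entropy except its definition.
\end{abstract}

\section{Introduction}

A network together with attributes of its nodes and links can be modeled as a graph with marks on its vertices and edges. A reliable statistical model for such data is seldom available, so one would like to compress it at the best possible rate without one. For time series, the method of types gives a quick proof that this can be done: describe the empirical statistics of the input, and then identify the input among all sequences with those statistics \cite{cover,csiszar}. This paper shows that the same recipe, with no preprocessing, is optimal for sparse marked graphs, and that its optimality has a short proof.

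\subsection{Prior work}

Local weak convergence \cite{BS,AS,AL} supplies the analogue of a stationary source for sparse graphs. Bordenave and Caputo \cite{BC} attached an entropy to such a source, and Delgosha and Anantharam \cite{DAentropy} extended it to marked graphs. The latter authors then proved that this \emph{marked BC entropy} is universally achievable \cite[Theorem~3]{DA}. That is the theorem reproved here.

The proof in \cite{DA} has two stages. First, graphs of maximum degree at most $\log\log n$ are encoded through the counts of all their neighborhoods of depth $\sqrt{\log\log n}$. Second, a general graph is trimmed to that degree and the removed edges are encoded separately. The edge counts of the trimmed graph still need not match those of the limit. This is handled in \cite[Lemma~5]{DA} by passing to subsequences and arguing separately when the excess edge density is zero, positive and finite, or infinite. The first case uses a lemma of Aldous and Lyons on unimodular measures. The second uses the theorem that the entropy is $-\infty$ when the mean degree is mismatched \cite{BC,DAentropy}.

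Later work has pursued other goals. Delgosha and Anantharam gave an algorithm of low complexity \cite{DAfast}, and used the scheme of \cite{DA} in a code that also covers heavy--tailed sparse graphs \cite{DAheavy}. Bhatt et al.\ \cite{BWWW} designed a universal code for stochastic block models. Baldasso et al.\ \cite{BOPR} derived large deviation principles for marked random graphs from the results of \cite{DAentropy}. We know of no earlier simplification of the proof in \cite{DA}.

\subsection{Our contributions}

We keep from \cite{DA} the idea of a two--part code based on neighborhood counts, and make two changes.

The first is to count only the first $\lfloor\sqrt n\rfloor$ entries of an arbitrary fixed list of all neighborhoods. These counts take $o(n)$ bits for every input, and they still determine the local weak limit. The trimming stage, the code for the removed edges, the tuning of depth against degree and the estimate on the number of neighborhoods all become unnecessary.

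The second is to compare the resulting type class directly with the set of graphs counted in the definition of the entropy. The input may have far more edges than its limit suggests. However, the surplus can always be chosen among the edges meeting a set of $s=o(n)$ vertices, and the inequality
\begin{equation}\label{eq:key}
 \binom{an}{q}\le n^q\,\frac{a^q}{q!}\le n^q e^{a},
\end{equation}
with $a=O(s)$, shows that $q$ such edges cost at most $q\log n+o(n)$ nats, \emph{however large $q$ is}. This replaces the three cases above and the outside results on which they rest. The closest earlier argument is the first of those cases, where $o(n)$ edges are deleted, $o(n)$ vertex marks are changed, and preimages are counted. As in \cite{DA}, the code is not computationally efficient.

Sections~\ref{sec:prelim} and~\ref{sec:entropy} recall the definitions, and Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} gives the code and its analysis, and Section~\ref{sec:conclusion} concludes. The appendices prove the three elementary lemmas that we use.

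\subsection{Notational conventions}

Logarithms are natural unless a base is shown, and $\log0:=-\infty$. A binary word $w$ of $\ell$ bits has length $\nat(w):=\ell\log2$. We put $[n]:=\{1,\dots,n\}$ and $y^+:=\max\{y,0\}$. Inequalities between vectors hold coordinatewise, and $\|\cdot\|_1$ is the sum of the coordinates of a nonnegative vector.

\section{Preliminaries}\label{sec:prelim}

Fix finite sets $\Theta$ and $\Xi$. A \emph{marked graph} is a simple, locally finite graph with a mark from $\Theta$ at each vertex and a mark from $\Xi$ at each end of each edge. Let $\Gb_n$ be the set of marked graphs with vertex set $[n]$. We write $G-S$ for the marked graph left when the vertices in $S$ are removed from $G$.

Call the unordered pair $c=\{x,x'\}$ of marks on an edge its \emph{color}; here $x=x'$ is allowed. For finite $G$, let $m_G(c)$ be the number of edges of color $c$, and let $u_G(\theta)$ be the number of vertices with mark $\theta$. These numbers form the \emph{count vectors} $\vm_G$ and $\vu_G$. Thus $G$ has $\|\vm_G\|_1$ edges.

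Order $\Xi$ arbitrarily. For $c=\{x,x'\}$ with $x\le x'$, let $D_c(G,v)$ be the number of edges at $v$ with mark $x$ at $v$ and mark $x'$ at the other end, divided by two if $x=x'$. Then
\begin{equation}\label{eq:handshake}
 m_G(c)=\sum_v D_c(G,v).
\end{equation}

\subsection{The Framework of Local Weak Convergence}

Let $[G,o]$ be the isomorphism class of the component of $o$ in $G$, rooted at $o$, where isomorphisms preserve the root and all marks. Let $[G,o]_h$ be the class of the rooted subgraph induced by the ball $B_h(o)$ of radius $h\ge0$. The set $\Gb_*$ of all classes is a Polish space when two classes are placed at distance $1/(1+\hat h)$, where $\hat h$ is the supremum of the depths to which they agree, or $0$ if there is none \cite{AL}. Weak convergence of probability measures on $\Gb_*$ is metrized by the L\'evy--Prokhorov distance $\dlp\le1$.

For $G\in\Gb_n$, set $U(G):=\frac1n\sum_{v}\delta_{[G,v]}$. A sequence $G_n\in\Gb_n$ has \emph{local weak limit} $\mu$, written $G_n\to\mu$, if $U(G_n)$ converges weakly to the probability measure $\mu$. Every function of $[G,o]_h$ is locally constant on $\Gb_*$, hence continuous. So $G_n\to\mu$ implies
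\begin{equation}\label{eq:local}
 \frac1n\sum_{v\in[n]}F([G_n,v]_h)\to\E_\mu F([G,o]_h)\qquad\text{for all $h$ and all bounded $F$.}
\end{equation}

A \emph{pattern} is a pair $(h,t)$, where $h\ge0$ and $t\in\Gb_*$ has depth at most $h$. It \emph{occurs} at a vertex $v$ of $G$ if $[G,v]_h=t$. Such a $t$ is finite, so there are countably many patterns. The following criterion is standard; Appendix~\ref{app:criterion} recalls its proof.

\begin{lem}\label{lem:criterion}
We have $G_n\to\mu$ if and only if, for each pattern $(h,t)$, the fraction of vertices of $G_n$ at which it occurs tends to $\mu([G,o]_h=t)$.
\end{lem}

\subsection{Unimodularity}

A probability measure $\mu$ on $\Gb_*$ is \emph{unimodular} if $\E_\mu\sum_vF(G,o,v)=\E_\mu\sum_vF(G,v,o)$ for all nonnegative measurable functions $F$ of isomorphism classes of doubly rooted connected marked graphs. In that case $\E_\mu D_c$ does not depend on the order chosen on $\Xi$. Unimodularity plays no other role below. We write $\deg(\mu)$ for the expected degree of the root, and $\Pi_\theta(\mu)$ for the probability that the root has mark $\theta$.

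\section{The Marked BC Entropy}\label{sec:entropy}

From now on, $\mu$ denotes a unimodular probability measure on $\Gb_*$ with $0<\deg(\mu)<\infty$. The definitions in this section are those of \cite{DAentropy,DA}.

\begin{definition}
A sequence $(\vmn,\vun)$ of nonnegative integer vectors, indexed by colors and by vertex marks respectively, is \emph{adapted} to $\mu$ if
\begin{enumerate}
\item $\|\vmn\|_1\le\binom n2$ and $\|\vun\|_1=n$ for all $n$;
\item $\mn(c)/n\to\E_\mu D_c$ and $\un(\theta)/n\to\Pi_\theta(\mu)$ for all $c$ and $\theta$;
\item each coordinate for which this limit is zero vanishes for all $n$.
\end{enumerate}
\end{definition}

Adapted sequences exist, by rounding.

\begin{definition}
Given an adapted sequence and $\epsilon>0$, let
\begin{align*}
 \Typ(\mu,\epsilon)&:=\{H\in\Gb_n:\ \vm_H=\vmn,\ \vu_H=\vun,\ \dlp(U(H),\mu)<\epsilon\},\\
 a_n(\epsilon)&:=\frac{\log|\Typ(\mu,\epsilon)|-\|\vmn\|_1\log n}{n}.
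\end{align*}
The \emph{upper} and \emph{lower BC entropies} along this sequence are
\[
 \overline\Sigma(\mu)\along:=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}a_n(\epsilon),
 \qquad
 \underline\Sigma(\mu)\along:=\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}a_n(\epsilon).
\]
\end{definition}

By \cite[Theorem~2]{DAentropy}, these two quantities are equal, lie in $[-\infty,\infty)$, and are the same for all adapted sequences. The \emph{marked BC entropy} $\Sigma(\mu)$ is defined as their common value. Our achievability proof does not use that theorem, since it gives the bound $\overline\Sigma(\mu)\along$ directly for every adapted sequence.

\section{Main Results}\label{sec:main}

A \emph{lossless compression scheme} is a sequence of injective maps $f_n$ from $\Gb_n$ to the nonempty binary words. The following is \cite[Theorem~3]{DA}. It is stated there for $\mu$ supported on trees, a hypothesis that we do not need.

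\begin{thm}\label{thm:main}
There is a lossless compression scheme $(f_n)$ such that, for every unimodular $\mu$ with $0<\deg(\mu)<\infty$ and every sequence $G_n\in\Gb_n$ with $G_n\to\mu$,
\[
 \limsup_{n\to\infty}\frac{\nat(f_n(G_n))-\|\vm_{G_n}\|_1\log n}{n}\le\Sigma(\mu).
\]
\end{thm}

No bound is imposed on the degrees or the number of edges of $G_n$, and $\Sigma(\mu)=-\infty$ is allowed. The proof is in Section~\ref{sec:scheme}. For completeness we also record the converse \cite[Theorem~4]{DA}, with essentially its original proof.

\begin{thm}\label{thm:converse}
Let $(f_n)$ be a lossless compression scheme, let $\Sigma(\mu)>-\infty$, and let $(\vmn,\vun)$ be adapted to $\mu$. There are positive $\epsilon_n\to0$ such that, for independent $G_n$ uniform on $\Typ(\mu,\epsilon_n)$, almost surely
\[
 \liminf_{n\to\infty}\frac{\nat(f_n(G_n))-\|\vmn\|_1\log n}{n}\ge\Sigma(\mu).
\]
\end{thm}

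\begin{proof}
As $\Sigma(\mu)$ is the lower entropy, there are $n_1<n_2<\cdots$ with $a_n(1/k)\ge\Sigma(\mu)-1/k$ for $n\ge n_k$. Take $\epsilon_n=1/k$ for $n_k\le n<n_{k+1}$, and $\epsilon_n=2$ for $n<n_1$. Fewer than $2e^y$ words have length at most $y$ nats. Hence the event $\nat(f_n(G_n))\le\log|\Typ(\mu,\epsilon_n)|-2\log n$ has probability at most $2/n^2$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{The Universal Compression Scheme}\label{sec:scheme}

We describe the scheme in Section~\ref{sec:code} and prove Theorem~\ref{thm:main} in Section~\ref{sec:analysis}.

\subsection{The Scheme}\label{sec:code}

Fix any enumeration of the patterns, and let $N_j(G)$ be the number of vertices of $G$ at which the $j$th pattern occurs. The \emph{type} of $G\in\Gb_n$ is
\[
 \bigl(\vm_G;\ N_1(G),\dots,N_{\lfloor\sqrt n\rfloor}(G)\bigr).
\]
Let $W(G)$ be the set of graphs in $\Gb_n$ with the same type as $G$. The word $f_n(G)$ is formed in two steps.
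\begin{enumerate}
\item Write the type of $G$, using $\lceil\log_2(n^2+1)\rceil$ bits for each entry.
\item Write the position of $G$ in $W(G)$, under a fixed order on $\Gb_n$, using $\lceil\log_2|W(G)|\rceil$ bits.
\end{enumerate}
The decoder finds $W(G)$ from the first part and $G$ from the second. Uniformly in $G$,
\begin{equation}\label{eq:length}
 \nat(f_n(G))\le\log|W(G)|+O(\sqrt n\log n).
\end{equation}

For example, let $|\Theta|=|\Xi|=1$ and $n=4$, and let the first two patterns say that the root has degree $0$ and degree $1$. A path on four vertices has type $(3;0,2)$. Its class consists of the twelve labeled paths, so the second step takes four bits.

\begin{rem}
Local queries can be answered without decompression, as in \cite{DA}. Once $n\ge j^2$, the first part of the codeword contains the exact count of the $j$th pattern. Along a convergent sequence, the recorded patterns of any fixed depth account for all but $o(n)$ vertices.
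\end{rem}

\subsection{Proof of Optimality}\label{sec:analysis}

In view of \eqref{eq:length}, it remains to bound the size of a type class.

\begin{prop}\label{prop:count}
Let $W_n\subseteq\Gb_n$ be nonempty sets. Suppose that the graphs in $W_n$ share one edge count vector, with $e_n$ edges in total, and that $G_n\to\mu$ for every choice of $G_n\in W_n$. Then, for every sequence $(\vmn,\vun)$ adapted to $\mu$,
\[
 \limsup_{n\to\infty}\frac{\log|W_n|-e_n\log n}{n}\le\overline\Sigma(\mu)\along.
\]
\end{prop}

We will edit each graph in $W_n$ until its count vectors are exactly $(\vmn,\vun)$. Two lemmas, proved in Appendix~\ref{app:lemmas}, show that edits at few vertices preserve the limit and that few vertices are enough.

\begin{lem}\label{lem:edit}
Let $G_n\to\mu$, and let $S_n\subseteq[n]$ have size $o(n)$. Obtain $H_n\in\Gb_n$ from $G_n$ by changing marks of vertices in $S_n$, deleting some edges that meet $S_n$, and adding some edges with both ends in $S_n$. Then $H_n\to\mu$.
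\end{lem}

\begin{lem}\label{lem:surplus}
Let $(\vmn,\vun)$ be adapted to $\mu$. For $G\in\Gb_n$, let $\sigma(G)$ be the least size of a set $S\subseteq[n]$ with
\begin{equation}\label{eq:cover}
 \vm_{G-S}\le\vmn\quad\text{and}\quad\vu_{G-S}\le\vun.
\end{equation}
If $G_n\to\mu$, then $m_{G_n}(c)\ge\mn(c)-o(n)$ for every color $c$, and $\sigma(G_n)=o(n)$.
\end{lem}

There is no matching upper bound on $m_{G_n}(c)$. For instance, by Lemma~\ref{lem:edit}, turning $n^{3/4}$ of the vertices into a clique leaves the limit unchanged.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Suppressing the dependence on $n$, put $M:=\|\vmn\|_1=O(n)$ and
\[
 q:=\sum_c\bigl(m_G(c)-\mn(c)\bigr)^+,\qquad
 r:=\sum_c\bigl(\mn(c)-m_G(c)\bigr)^+,\qquad
 s:=\max_{G\in W_n}\sigma(G).
\]
The surplus $q$ and the deficit $r$ are the same for all $G\in W_n$, and $q-r=e_n-M$. Lemma~\ref{lem:surplus}, applied to graphs attaining the maximum, gives $r=o(n)$ and $s=o(n)$.

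\emph{The edit.} For each $G\in W_n$, fix a set $S_G$ of exactly $s$ vertices satisfying \eqref{eq:cover}, which is possible because enlarging $S$ preserves \eqref{eq:cover}. By \eqref{eq:cover}, we can change marks in $S_G$ so that the vertex count vector becomes $\vun$. Also by \eqref{eq:cover}, we can delete $(m_G(c)-\mn(c))^+$ edges of each color $c$, all of them meeting $S_G$. Fix one such outcome $G^-$. For each set $R$ of $r$ nonadjacent pairs in $G^-$, turn these pairs into edges and mark them in some fixed way that supplies the missing colors. The resulting graph $H(G,R)$ has count vectors $(\vmn,\vun)$.

For each $n$, consider a pair $(G,R)$ maximizing $\dlp(U(H(G,R)),\mu)$. The set formed by $S_G$ and the endpoints of $R$ has at most $s+2r=o(n)$ vertices, so the maximum tends to zero by Lemma~\ref{lem:edit}. Hence, for fixed $\epsilon>0$ and large $n$, every $H(G,R)$ belongs to $\Typ(\mu,\epsilon)$.

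\emph{The count.} We count the pairs $(G,R)$ in two ways. For large $n$, each $G^-$ has at least $\binom n2-M\ge nr$ nonadjacent pairs. So each $G$ admits at least $\binom{nr}{r}\ge n^r$ sets $R$.

On the other hand, given $H=H(G,R)$, we can recover $(G,R)$ from the following data:
\begin{itemize}
\item the subset $R$ of the edges of $H$, with at most $\binom Mr=e^{o(n)}$ possibilities;
\item the set $S_G$ and its original marks, with at most $\binom ns|\Theta|^s=e^{o(n)}$ possibilities;
\item the $q$ deleted edges and their marks. At most $|\Xi|^2sn$ possible marked edges meet $S_G$, so \eqref{eq:key} leaves at most $n^qe^{|\Xi|^2s}=n^qe^{o(n)}$ possibilities.
\end{itemize}
Therefore
\[
 |W_n|\,n^r\le|\Typ(\mu,\epsilon)|\,n^q\,e^{o(n)}.
\]
Since $q-r=e_n-M$, this says that $(\log|W_n|-e_n\log n)/n\le a_n(\epsilon)+o(1)$. Let $n\to\infty$ and then $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
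Let $W_n:=W(G_n)$. Its members all have edge count vector $\vm_{G_n}$. For any choice of $G_n'\in W_n$ we have $N_j(G_n')=N_j(G_n)$ whenever $n\ge j^2$, so $G_n'\to\mu$ by Lemma~\ref{lem:criterion}. The theorem now follows from Proposition~\ref{prop:count} and \eqref{eq:length}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a plain two--part type code attains the marked BC entropy universally. A slowly growing list of neighborhood counts is cheap to describe and fixes the local weak limit. Edges that the limit does not see can be charged to $o(n)$ vertices, and the term $\|\vm_G\|_1\log n$ then pays for them up to an error $o(n)$.

\appendix

\section{Proof of Lemma~\ref{lem:criterion}}\label{app:criterion}

Necessity is a case of \eqref{eq:local}. Conversely, probability mass functions on a countable set that converge pointwise to a probability mass function also converge in total variation. So convergence of the pattern frequencies gives \eqref{eq:local}. If $F$ is bounded and uniformly continuous on $\Gb_*$, then $F([G,o]_h)\to F([G,o])$ uniformly as $h\to\infty$. Hence $\int F\,dU(G_n)\to\int F\,d\mu$ for all such $F$, which is weak convergence. \qed

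\section{Proofs for Section~\ref{sec:scheme}}\label{app:lemmas}

Statements like Lemma~\ref{lem:edit} are well known; see \cite[Lemma~5.2]{Kur} for a version with uniformly integrable degrees, and \cite{BOPR} for a similar use of balls of radius $2h$. The first assertion of Lemma~\ref{lem:surplus} is the usual truncation argument, which also appears in \cite{DA}.

\begin{proof}[Proof of Lemma~\ref{lem:edit}]
Fix $h$, and let $Z_n:=\bigcup_{w\in S_n}B_h(w)$, all balls being taken in $G_n$. If $v\notin Z_n$, then $B_h(v)$ misses $S_n$. The marked subgraph induced on this ball is then unchanged, and none of its vertices gains an edge, so $[H_n,v]_h=[G_n,v]_h$. By Lemma~\ref{lem:criterion}, it suffices to show that $|Z_n|=o(n)$.

Fix $K$. If $|B_h(w)|>K$, then every $v\in B_h(w)$ has $|B_{2h}(v)|>K$. Thus
\[
 |Z_n|\le K|S_n|+|\{v:|B_{2h}(v)|>K\}|.
\]
By \eqref{eq:local}, $\limsup_n|Z_n|/n\le\mu(|B_{2h}(o)|>K)$. This tends to zero as $K\to\infty$, by local finiteness.
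\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Fix $K$. For each color $c$, \eqref{eq:local} gives
\begin{equation}\label{eq:trunc}
 \sum_{v:\,D_c(G_n,v)\le K}D_c(G_n,v)=n\,\E_\mu\bigl[D_c\,\one{D_c\le K}\bigr]+o(n).
\end{equation}
The left side is at most $m_{G_n}(c)$, by \eqref{eq:handshake}. Letting $n\to\infty$ and then $K\to\infty$, we get $\liminf_n m_{G_n}(c)/n\ge\E_\mu D_c=\lim_n\mn(c)/n$. This is the first assertion.

For the second, fix $K$ again and remove every vertex $v$ with $\max_cD_c(G_n,v)>K$. By \eqref{eq:handshake} and \eqref{eq:trunc}, at most $\mn(c)+o(n)$ edges of each color $c$ remain. By \eqref{eq:local}, at most $\un(\theta)+o(n)$ vertices of each mark $\theta$ remain. So we reach \eqref{eq:cover} by removing $o(n)$ further vertices: one endpoint of each edge in excess, and each vertex in excess. Hence
\[
 \limsup_{n\to\infty}\frac{\sigma(G_n)}{n}\le\mu\bigl(\max_cD_c>K\bigr),
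\]
and the right side tends to zero as $K\to\infty$.
\end{proof}

\end{document}
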